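# Tracial central functionals on compact quantum groups: a general description and sharp rigidity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any compact quantum group, the tracial central functionals are the functions on the irreducible representations that are constant on the classes of an explicit equivalence relation. We compute these functionals for $q$-deformations, for quantum groups with the fusion rules of $SU(2)$ or $SO(3)$, for free unitary quantum groups, and for free products and free wreath products of arbitrary compact quantum groups. This extends the theorems of Freslon, Skalski and Wang to their optimal range and proves their two conjectures.

## 1. Results

Let $\mathbb G$ be a compact quantum group with Hopf $*$-algebra $A=\mathrm{Pol}(\mathbb G)$, counit $\varepsilon$, Haar state $h$ and irreducible representations $u^\alpha$, $\alpha\in\mathrm{Irr}(\mathbb G)$. The trivial representation is $\mathbf 1$. We use [NT] for general facts.

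A functional $\phi$ on $A$ is *central* if $\phi(u^\alpha_{ij})=c_\alpha\delta_{ij}$ for some scalars $c_\alpha$. It is *tracial* if $\phi(ab)=\phi(ba)$ for all $a,b\in A$.

### Previous results

To my knowledge, the best known results are those of Freslon, Skalski and Wang [FSW]. They classified:

- the tracial central states on $G_q$, for $G$ simply connected compact semisimple and $0<q<1$, and on $SU_q(2)$ for $0<|q|<1$;
- the tracial central states and functionals on $O_N^+$ for $N\ge3$, and on $S_N^+$ and $H_N^+$ for $N\ge6$.

They conjectured the answers for $S_4^+$ and $S_5^+$ (Remark 5.8) and for the quantum reflection groups $H_N^{s+}$ (Remark 6.8). They also asked whether tracial central functionals factor through the maximal Kac quantum subgroup (Remark 3.2).

### New results

The *chain group* $\Gamma=\Gamma(\mathbb G)$ has generators $\deg\alpha$, $\alpha\in\mathrm{Irr}(\mathbb G)$, and relations $\deg\gamma=\deg\alpha\deg\beta$ for $\gamma\subset\alpha\otimes\beta$. For a compact group it is the dual of the centre [Mü]. The formula $\pi(u^\alpha_{ij})=\delta_{ij}\deg\alpha$ defines a surjective Hopf $*$-homomorphism $\pi:A\to\mathbb C[\Gamma]$; see [C].

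Every class function $f$ on $\Gamma$ gives a tracial central functional $f\circ\pi$. The Haar state is central, and it is tracial exactly when $\mathbb G$ is of Kac type.

**Definition.** $\mathbb G$ is *trace-rigid* if every tracial central functional equals $f\circ\pi+th$ for a class function $f$ on $\Gamma$ and some $t\in\mathbb C$. If $\mathbb G$ is not of Kac type, this forces $t=0$.

**Theorem A.** *The following compact quantum groups are trace-rigid.*

1. *$G_q$, for $G$ simply connected compact semisimple and $0<q<1$. Here $\Gamma=\widehat{Z(G)}$.*
2. *Every compact quantum group with the fusion rules of $SU(2)$ or $SO(3)$, except $SU(2)$, $SO(3)$ and $SU_{-1}(2)\cong O_2^+$. Here $\Gamma$ is $\mathbb Z_2$ or trivial, respectively.*
3. *Every free unitary quantum group $U_F^+$, $F\in GL_N(\mathbb C)$, $N\ge2$. Here $\Gamma=\mathbb Z$.*
4. *Every free product $\mathbb G_1\ast\mathbb G_2$ of nontrivial compact quantum groups. Here $\Gamma=\Gamma(\mathbb G_1)\ast\Gamma(\mathbb G_2)$.*
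5. *Every free wreath product $\mathbb H\wr_\ast\mathrm{Aut}^+(B,\psi)$, where $\mathbb H$ is any nontrivial compact quantum group and $\psi$ is a $\delta$-form on a C\*-algebra $B$ with $3\le\dim B<\infty$. This includes $\mathbb H\wr_\ast S_N^+$ for $N\ge3$. Here $\Gamma=\Gamma(\mathbb H)$.*

*The three exceptions in (2) are not trace-rigid, and neither are $S_3^+$ and $H_2^+$.*

**Theorem B.** *Let $\mathbb G$ be one of the trace-rigid quantum groups of Theorem A, other than the dual of a discrete group. Its tracial central states are exactly*
$$(1-t)\,\tau\circ\pi+th,\qquad 0\le t\le1,$$
*where $\tau$ is a normalised positive-definite class function on $\Gamma$, and $t=0$ unless $\mathbb G$ is of Kac type. The extremal ones are the $\tau\circ\pi$ with $\tau$ extremal, together with $h$ in the Kac case.*

Write $\varepsilon_z$ for evaluation at the scalar matrix $z\cdot1$. Theorem B gives, for example:

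| $\mathbb G$ | Range | Extremal tracial central states |
|---|---|---|
| $S_N^+$ | $N\ge4$ | $h$ and $\varepsilon$ |
| $H_N^{s+}$, $2\le s<\infty$ | $N\ge3$ | $h$ and $\varepsilon_z$ with $z^s=1$ |
| $U_N^+$ | $N\ge2$ | $h$ and $\varepsilon_z$ with $z\in\mathbb T$ |
| $\widehat\Lambda\wr_\ast S_N^+$, $\Lambda\neq\{e\}$ discrete | $N\ge3$ | $h$ and the extremal traces of $\Lambda$ |

The first two rows prove the two conjectures of [FSW]. The bounds $N\ge4$ for $S_N^+$ and $N\ge3$ for $H_N^+=H_N^{2+}$ cannot be lowered.

Theorem A also answers the factorisation question positively for all the listed quantum groups, including $G_q$. I do not settle that question for arbitrary $\mathbb G$.

For states and simple groups, the theorem of [FSW] on $G_q$ extends to every non-Kac deformation.

**Theorem C.** *Suppose $\mathbb G$ is not of Kac type and has the fusion rules of a compact connected Lie group $K$ with simple Lie algebra. Then every tracial central state factors through $\pi$. Hence these states correspond to the probability measures on $Z(K)$.*

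**Method.** We combine intertwiners with cyclic rotations of tensor factors, as in Jones's annular theory [J]. Proposition 1 below strengthens the convolution argument of [FSW]. The product vectors of Section 6 generalise vectors used in [FTW] and [FSW, Lemma 5.1]. The word arguments of Section 5 are close in spirit to [C].

## 2. The general description

For a finite-dimensional unitary representation $U$, let $p^U_\gamma$ be the projection onto its $\gamma$-isotypic component. Let $\Sigma:H_U\otimes H_V\to H_V\otimes H_U$ be the flip.

Let $\sim$ be the equivalence relation on $\mathrm{Irr}(\mathbb G)$ generated by
$$\gamma\sim\gamma'\quad\text{if}\quad p_{\gamma'}^{V\otimes U}\,\Sigma\,p_\gamma^{U\otimes V}\ne0\ \text{ for some irreducible }U,V.$$
We say that $\gamma$ and $\gamma'$ are *linked* if $\gamma\sim\gamma'$. A *class* means an equivalence class of $\sim$.

**Proposition 1.** *A central functional is tracial if and only if $\alpha\mapsto c_\alpha$ is constant on classes.*

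*Proof.* Put $\phi_U=(\mathrm{id}\otimes\phi)(U)$. The entries of $\phi_{U\otimes V}$ are $\phi(U_{ij}V_{kl})$. So $\phi$ is tracial if and only if
$$\Sigma\,\phi_{U\otimes V}=\phi_{V\otimes U}\,\Sigma\tag{1}$$
for all irreducible $U,V$, or equivalently for all $U,V$. For central $\phi$ we have $\phi_U=\sum_\gamma c_\gamma p^U_\gamma$. Thus (1) says that $(c_\gamma-c_{\gamma'})\,p_{\gamma'}^{V\otimes U}\Sigma p_\gamma^{U\otimes V}=0$ for all $\gamma,\gamma'$. ∎

Every intertwiner $T:U\to V$ satisfies $T\phi_U=\phi_VT$. Applying this and (1) to indicator functions of classes gives the first two rules below. Applying Proposition 1 to $f\circ\pi$ gives the third.

- **(R1)** If a composite of intertwiners and cyclic rotations of tensor factors gives a nonzero map $H_\alpha\to H_\beta$, then $\alpha\sim\beta$.
- **(R2)** The same classes occur in $U\otimes V$ and in $V\otimes U$. In particular, if $U\otimes V$ is irreducible, it is linked to every component of $V\otimes U$.
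- **(R3)** Linked representations have conjugate degrees.

Adding a multiple of $h$ changes only $c_{\mathbf 1}$. Hence trace-rigidity is equivalent to the following condition.

> **(∗)** Any two nontrivial irreducible representations with conjugate degrees are linked.

**Lemma 2.** *If some class $C$ is finite, then $\mathbb G$ is of Kac type.*

*Proof.* There is an automorphism $\sigma$ of $A$ with $h(yx)=h(\sigma(x)y)$. It has the form $(\mathrm{id}\otimes\sigma)(u^\alpha)=\rho_\alpha u^\alpha\rho_\alpha$ with $\rho_\alpha$ positive. In bases diagonalising the $\rho_\alpha$, the coefficients $u^\alpha_{ij}$ are pairwise orthogonal for $h$.

The central functional given by the indicator function of $C$ is therefore $h(a\,\cdot)$, where $a$ is a combination of the $(u_{ii}^\gamma)^*$, $\gamma\in C$, with positive coefficients. In particular $\varepsilon(a)>0$.

By traciality, $h(axy)=h(ayx)=h(\sigma(x)ay)$ for all $x,y$. Since $h$ is faithful, $ax=\sigma(x)a$. Applying $\varepsilon$ gives $\varepsilon\circ\sigma=\varepsilon$, that is, $\rho_\alpha^2=1$ for all $\alpha$. So $\sigma=\mathrm{id}$. ∎

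From now on we sometimes write tensor products of representations by juxtaposition. We need a standard description of the chain group.

**Lemma 3.** *Equality of degrees is the equivalence relation $\approx$ generated by "$\beta,\beta'\subset\gamma\delta$ for some irreducible $\gamma,\delta$".*

*Proof.* Clearly $\approx$ preserves degrees. Let $\beta,\beta'\subset\gamma\delta$ and $\alpha'\subset\beta'\eta$, with all of these irreducible. Since $\delta\subset\bar\gamma\beta$, we have $\alpha'\subset\gamma\bar\gamma\beta\eta$. So there are irreducible $\alpha\subset\beta\eta$ and $\zeta\subset\bar\gamma\alpha$ with $\alpha'\subset\gamma\zeta$. Frobenius reciprocity gives $\alpha\subset\gamma\zeta$, so $\alpha\approx\alpha'$.

Together with its mirror image, this shows that the tensor product induces a group law on $\mathrm{Irr}(\mathbb G)/{\approx}$. This group satisfies the defining relations of $\Gamma$, so equal degrees imply $\approx$. ∎

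## 3. States

**Proof of Theorem B, assuming Theorem A.** In each case there are infinitely many irreducibles $\eta_1,\eta_2,\dots$ of degree $e$. This is clear in cases (1)–(3).

In case (4), one factor is not a group dual, so it has a nontrivial irreducible $\eta$ of degree $e$. Take $(\eta g\eta\bar g)^n$, with $g$ a nontrivial irreducible of the other factor. In case (5), take the words $(\gamma,\bar\gamma,\dots,\gamma,\bar\gamma)$, $\gamma\neq\mathbf 1$, of Section 6.

Let $\chi_\eta$ denote the character of $\eta$, and put
$$y_n=\frac1n\sum_{k\le n}\frac{\chi_{\eta_k}}{\dim\eta_k}.$$
Then $\pi(y_n)=1$ and $h(y_n^*y_n)\le1/n$.

Suppose $\phi=f\circ\pi+th$ is positive. For $a\in A$ we have $h(y_n^*a^*ay_n)\le\|a\|^2/n$, so
$$f(\pi(a^*a))=\lim_n\phi(y_n^*a^*ay_n)\ge0.$$
Thus $f$ is positive definite.

The element $b=y_1-y_2$ is nonzero and $\pi(b)=0$. Hence $t=\phi(b^*b)/h(b^*b)\ge0$. This formula also shows that $t$, and therefore $f$, are determined affinely by $\phi$. Both assertions follow. ∎

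**Proof of Theorem C.** Let $\phi$ be a tracial central state. Every tracial state factors through the maximal Kac quantum subgroup $\mathbb K$ [FSW, Proposition 3.1, following Sołtan].

Some nontrivial irreducible $\eta$ has a nonzero $\mathbb K$-fixed vector $\xi$. Otherwise the Haar state of $\mathbb K$ would pull back to $h$, and $h$ would be tracial. Since $\phi$ factors through $\mathbb K$,
$$\phi_{\eta\otimes\beta}(\xi\otimes v)=c_\beta\,\xi\otimes v\qquad(\beta\in\mathrm{Irr}(\mathbb G),\ v\in H_\beta).$$

Let $T:\eta\otimes\beta\to\gamma$ be a nonzero intertwiner, with $\gamma$ irreducible. By Frobenius reciprocity and irreducibility of $\eta$, the map $\xi'\mapsto T(\xi'\otimes\cdot)$ is injective. So $T(\xi\otimes v)\neq0$ for some $v$. Therefore
$$c_\gamma=c_\beta\quad\text{whenever }\gamma\subset\eta\otimes\beta.\tag{2}$$

The set of irreducibles $\eta$ satisfying (2) is closed under conjugation and under taking components of tensor products. A nontrivial irreducible representation of $K$ has central kernel, so it generates all representations of $K/Z(K)$. Thus (2) holds for every $\eta$ of degree $e$.

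If $\deg\beta=\deg\gamma$, apply (2) to a component $\eta$ of $\gamma\bar\beta$. This gives $c_\beta=c_\gamma$. So $\phi$ factors through $\mathbb C[\Gamma]=C(Z(K))$. ∎

## 4. Proof of Theorem A(1)

Let $Q$ be the root lattice. We show that dominant weights in the same coset of $Q$ are linked.

We may assume that $G$ is simple. Indeed, if $\phi$ is tracial and central on a direct product, then $a\mapsto\phi(a\otimes u^\beta_{11})$ is tracial and central on the first factor. So we can treat one factor at a time.

Let $\phi$ be tracial and central. Fix a regular dominant weight $\kappa$ in the given coset. For dominant $\mu$, let $V=V_{\mu+\kappa}$ and $W=\overline{V_\mu}$. Let $v^+$ be a highest weight vector of $V$ and $w^-$ a lowest weight vector of $W$. We use two standard facts [NT, Chapter 2].

- The vector $v^+\otimes w^-$ generates $V\otimes W$.
- One of the two braidings $V\otimes W\to W\otimes V$ is $\Sigma R$, where for $v,w$ of weights $\nu,\nu'$,
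$$R(v\otimes w)\in q^{\pm(\nu,\nu')}\,v\otimes w+\sum_{\beta>0}V[\nu+\beta]\otimes W[\nu'-\beta].$$
The sign is fixed and depends only on conventions.

The operator $\phi_{V\otimes W}$ is an intertwiner, so it preserves weight spaces. It commutes with $R$, by (1) and because $\Sigma R$ is an intertwiner.

The space of weight $\kappa$ is $\bigoplus_\nu V[\nu+\kappa]\otimes W[-\nu]$, where $\nu$ runs over the weights of $V_\mu$. On this space $R$ is triangular with diagonal entries $q^{\mp(\nu+\kappa,\nu)}$. For $\nu\ne\mu$ we have
$$(\nu,\nu)\le(\mu,\mu),\qquad(\kappa,\nu)<(\kappa,\mu).$$
So $v^+\otimes w^-$ is an eigenvector of $R$ whose eigenvalue is simple on this space. It is therefore an eigenvector of $\phi_{V\otimes W}$. Since it generates $V\otimes W$, the operator $\phi_{V\otimes W}$ is scalar. Hence all components of $V\otimes W$ are linked.

Suppose $\kappa$ is a weight of $V_\lambda$. For $\mu$ far from the walls, Weyl's character formula gives $V_{\mu+\kappa}\subset V_\lambda\otimes V_\mu$, that is, $V_\lambda\subset V\otimes W$. Likewise $V_\kappa\subset V\otimes W$. So $\lambda\sim\kappa$.

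For dominant $\lambda\in\kappa+Q$, the weight $\kappa$ occurs in $V_\lambda$ as soon as $\lambda-\kappa$ has nonnegative coordinates in the simple roots. Since $G$ is simple, each fundamental weight has strictly positive coordinates. So this holds for all but finitely many such $\lambda$.

By (R3), any other class in this coset would be finite. Lemma 2 excludes this, because $G_q$ is not of Kac type. ∎

## 5. Free products, free unitary groups and $SU(2)$ fusion rules

### Proof of Theorem A(4)

Call the nontrivial irreducibles of $\mathbb G_1$ and $\mathbb G_2$ *letters*. By [W], the irreducibles of the free product are the alternating tensor products of letters, called reduced words. Hence $\Gamma=\Gamma(\mathbb G_1)\ast\Gamma(\mathbb G_2)$; see also [C].

*Step 1.* Let $v$ be a reduced word that begins and ends with letters of one factor. Let $\alpha,\alpha'$ be irreducibles of the other factor, possibly trivial, with the same degree. Then $\alpha v\sim\alpha'v$.

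Indeed, by Lemma 3 we may assume $\alpha,\alpha'\subset\gamma\delta$, with $\gamma,\delta$ irreducibles of that other factor. The representation $\delta v\gamma$ is irreducible. By (R2), all components of $\gamma\delta v$ are linked to it.

*Step 2.* A reduced word $\alpha v\alpha'$ of odd length at least $3$ is linked to the components of $\alpha'\alpha v$. These are shorter and nontrivial.

A reduced word of even length is linked to its cyclic rotations. By Step 1, its class does not change if we replace a letter by a letter of the same factor and degree, or delete a letter of degree $e$.

So every nontrivial irreducible is linked either to a letter, or to a nonempty word of even length with no letter of degree $e$.

*Step 3.* Letters with conjugate degrees are linked.

First let $\alpha\neq\alpha'$ be letters of the same factor and degree. Then $\alpha'\bar\alpha$ contains a letter $\eta$ of degree $e$. Let $g$ be a letter of the other factor. By (R2) and Step 1,
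$$\alpha\sim g\alpha\bar g\sim\eta g\alpha\bar g\sim\alpha\,\bar g\eta g.$$
The same holds for $\alpha'$, and $\alpha\,\bar g\eta g\sim\alpha'\,\bar g\eta g$ by Step 1.

Next suppose the degrees are conjugate and different from $e$. Then $\alpha,\alpha'$ belong to the same factor, and $\deg\alpha'=\deg\gamma\deg\alpha\,(\deg\gamma)^{-1}$ for some irreducible $\gamma$ of that factor. Since $\alpha\subset\alpha\bar\gamma\gamma$, rule (R2) links $\alpha$ to a component of $\gamma\alpha\bar\gamma$. This component has the same degree as $\alpha'$, so the first case applies.

Finally, letters $\eta_1,\eta_2$ of degree $e$ in different factors are both linked to $\eta_1\eta_2$, by Step 2.

*Conclusion.* In a free product of groups, a cyclically reduced word of length at least $2$ is conjugate to no other cyclically reduced word except its rotations. So Steps 2 and 3, with (R3), give (∗). ∎

### Proof of Theorem A(3)

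By [B2], the irreducibles of $U_F^+$ are indexed by words in $u,\bar u$, with
$$x\otimes y=\bigoplus_{x=ag,\ y=\bar gb}ab.$$
In this proof, juxtaposition means concatenation. In particular $x\otimes y$ is irreducible if the last letter of $x$ equals the first letter of $y$. Each statement below also holds with $u$ and $\bar u$ exchanged.

If $v$ ends in $u$, then $\bar uv\otimes u$ is irreducible, while $u\otimes\bar uv=u\bar uv\oplus v$. Hence
$$u\bar uv\sim v\quad\text{if }v\text{ ends in }u.\tag{3}$$

Let $w$ be a word containing both letters. There are three cases.

- *$w$ begins and ends with the same letter, say $u$.* By (R2), we may move initial letters $u$ to the end until the word begins with $u\bar u$. Then (3) shortens it.
- *The end letters differ and $w$ is not alternating.* Cut $w=w_1\otimes w_2$ between two equal letters. Then $w_2\otimes w_1$ contains a nonempty word of length $|w|-2$, which is linked to $w$.
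- *The end letters differ and $w$ is alternating, say $w=(u\bar u)^k$.* Then $u\otimes w\otimes\bar u$ is irreducible, and $w\otimes\bar u\otimes u=w\bar uu\oplus w$. So $w\sim w\bar uu$. Repeated use of (3) gives $w\sim\bar uu$. In particular $u\bar u\sim\bar uu$.

Thus every nonempty word is linked to $u^n$ or $\bar u^n$ with $n\ge1$, or to $u\bar u$. These have distinct degrees in $\Gamma=\mathbb Z$, so (∗) holds. ∎

### Proof of Theorem A(2) for $SU(2)$ fusion rules

By [B1], $\mathbb G$ is a free orthogonal quantum group. Let $u$ be its fundamental representation, on a space $H$. The intertwiners are generated by a nondegenerate bilinear form $E:H\otimes H\to\mathbb C$ and its adjoint. The irreducible $u_n$ is the common kernel in $H^{\otimes n}$ of the maps applying $E$ to two adjacent factors.

Suppose nonzero vectors $x_1,\dots,x_n\in H$ satisfy
$$E(x_k,x_{k+1})=0\quad(1\le k<n),\qquad E(x_n,x_1)\ne0.$$
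Rotate $x_1\otimes\dots\otimes x_n$ and apply $E$ to $x_n\otimes x_1$. By (R1), $u_n\sim u_{n-2}$. So (∗) holds if such vectors exist for every $n\ge3$.

If $\dim H\ge3$, first choose $x_1,x_n$ with $E(x_n,x_1)\neq0$. Then choose $x_2,\dots,x_{n-1}$ in turn. Each is subject to at most two linear conditions, so this is possible.

If $\dim H=2$, then $\mathbb G=SU_q(2)$ with $0<|q|\le1$. We may take $E(x,y)=\det(Tx,y)$ with $T=\mathrm{diag}(1,q)$. Put $x_1=(1,1)$ and $x_k=T^{k-1}x_1$. Then $E(x_k,x_{k+1})=0$ and $E(x_n,x_1)=1-q^n$. This proves (∗) for $|q|<1$.

For $q=-1$, the same computation links all odd $u_n$. Now let $n$ be even and put $D=1\otimes T\otimes\dots\otimes1\otimes T$. Both $E\circ(1\otimes T)$ and $E\circ(T\otimes1)$ equal $\pm\det$. So conjugation by the unitary $D$ turns the Temperley–Lieb generators of $\mathrm{End}(u^{\otimes n})$ into those of $SU(2)$. It turns the one-step rotation $r$ into $T^{\otimes n}r$, which preserves the $SU(2)$-isotypic components. Hence each even $u_n$ is a class by itself, and $SU_{-1}(2)$ is not trace-rigid. ∎

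## 6. Quantum automorphism groups and free wreath products

### 6.1. The irreducible representations

Let $B$ be a finite-dimensional C\*-algebra with multiplication $m$ and a faithful state $\psi$. Give $B$ the inner product $\psi(y^*x)$. We assume that $\psi$ is a $\delta$-form, meaning that $mm^*$ is scalar.

Following [FP], $\mathbb G=\mathbb H\wr_\ast\mathrm{Aut}^+(B,\psi)$ is the universal compact quantum group with unitary representations $a(\alpha)$ on $B\otimes H_\alpha$, $\alpha\in\mathrm{Irr}(\mathbb H)$, such that the following maps are intertwiners:
$$\psi:a(\mathbf 1)\to\mathbb C,\qquad m\otimes S:a(\alpha)\otimes a(\beta)\to a(\gamma)\quad\big(S\in\mathrm{Hom}(\alpha\otimes\beta,\gamma)\big).$$
Here and below the $B$-factors are collected on the left. For $B=\mathbb C^N$ this is Bichon's $\mathbb H\wr_\ast S_N^+$ [Bi]. For trivial $\mathbb H$ it is $\mathrm{Aut}^+(B,\psi)$.

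For a word $w=(\alpha_1,\dots,\alpha_n)$ with letters in $\mathrm{Irr}(\mathbb H)$, let $a(w)=\bigotimes_k a(\alpha_k)$. Let $Y_w\subset B^{\otimes n}$ be the common kernel of the following maps:

- $m$ applied to two adjacent factors;
- $\psi$ applied to the $k$-th factor, for those $k$ with $\alpha_k=\mathbf 1$.

Put $V_w=Y_w\otimes H_{\alpha_1}\otimes\dots\otimes H_{\alpha_n}$. It is a subrepresentation of $a(w)$, and $V_\emptyset$ is the trivial representation.

For $\dim B\ge4$ the irreducibles were classified in [BV, LT, FP]. We need the explicit spaces, and also the case $\dim B=3$, so we include a proof.

**Lemma 4.** *The nonzero $V_w$ form a complete list of pairwise non-isomorphic irreducible representations of $\mathbb G$.*

*Proof.* Extend $a$ additively to all finite-dimensional representations of $\mathbb H$. Consider three kinds of intertwiners, each applied to some factors of a tensor product:

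- *label maps* $\mathrm{id}_B\otimes f$, with $f$ an intertwiner of $\mathbb H$;
- *lowering maps* $\psi$ and $m\otimes\mathrm{id}:a(X)\otimes a(Y)\to a(X\otimes Y)$;
- their adjoints, the *raising maps*.

They generate a rigid C\*-tensor category, in which $a(\bar X)$ is conjugate to $a(X)$. By Woronowicz's Tannaka–Krein theorem and the universality of $\mathbb G$, they generate all intertwiners.

Consider a composite (lowering)∘(label maps)∘(raising). If the lowering and raising maps involve disjoint factors, their order can be exchanged. Otherwise we use one of the identities
$$mm^*\in\mathbb C\,\mathrm{id},\qquad\psi\psi^*=1,\qquad m(\psi^*\otimes\mathrm{id})=m(\mathrm{id}\otimes\psi^*)=\mathrm{id},\qquad(m\otimes\mathrm{id})(\mathrm{id}\otimes m^*)=m^*m,$$
or an adjoint of one of them. This rewrites the composite as label maps, or as (raising)∘(label maps)∘(lowering). So every intertwiner $a(w)\to a(w')$ is a sum of composites in which all lowering maps are applied before all raising maps.

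Such a composite kills $V_w$ if it contains a lowering map. Indeed, label maps do not affect $B^{\otimes n}$. Moreover, if the first lowering map is $\psi$ on the $k$-th factor, it follows a label map $\alpha_k\to\mathbf 1$, which vanishes unless $\alpha_k=\mathbf 1$.

Taking adjoints, such a composite has range orthogonal to $V_{w'}$ if it contains a raising map. The remaining composites are tensor products of label maps. They are scalar if $w=w'$ and zero otherwise. So the nonzero $V_w$ are irreducible and pairwise non-isomorphic.

Finally, embed a given irreducible in some $a(w)$ with $w$ as short as possible. It is killed by all lowering maps, so it lies in $V_w$. ∎

The proof shows that $V_{w'}\subset a(w)$ is possible only if $w$ and $w'$ have the same product of degrees in $\Gamma(\mathbb H)$. This gives a homomorphism $\Gamma(\mathbb G)\to\Gamma(\mathbb H)$.

If $\mathbb H$ is nontrivial and $\dim B\ge2$, it is an isomorphism, with inverse $\deg\alpha\mapsto\deg V_{(\alpha)}$. The inverse is well defined because $a(\beta)\subset a(\alpha)\otimes a(\alpha')$ for $\beta\subset\alpha\otimes\alpha'$. In particular $V_{(\mathbf 1)}\subset a(\gamma)\otimes a(\bar\gamma)$ for $\gamma\neq\mathbf 1$, so $V_{(\mathbf 1)}$ has degree $e$.

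### 6.2. Three moves

Write $w\sim w'$ if $V_w$ and $V_{w'}$ are nonzero and linked. A *string* for $w$ is a nonzero product vector $x_1\otimes\dots\otimes x_n\in Y_w$. This means that $x_kx_{k+1}=0$ for all $k<n$, and that $\psi(x_k)=0$ whenever $\alpha_k=\mathbf 1$.

**Lemma 5.** *Let $x_1\otimes\dots\otimes x_n$ be a string for $w=(\alpha,v,\alpha')$, where $v$ may be empty.*

- **Rotation.** *If $x_nx_1=0$, then $w$ is linked to all its cyclic rotations.*
- **Merging.** *Let $\beta\subset\alpha'\otimes\alpha$. If $x_nx_1\otimes x_2\otimes\dots\otimes x_{n-1}$ is not orthogonal to $Y_{(\beta,v)}$, then $w\sim(\beta,v)$. This applies whenever $x_nx_1\neq0$ and either $\beta\ne\mathbf 1$ or $\psi(x_nx_1)=0$.*
- **Cancellation.** *If $\alpha'=\bar\alpha$ and $\psi(x_nx_1)\ne0$, then $w\sim v$.*

*Proof.* We use (R1). In the first case, each rotated vector is a string for the rotated word.

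In the other two cases, move the last factor to the front and apply $m\otimes S$. Here $S$ is a coisometry from $\alpha'\otimes\alpha$ onto $\beta$ or onto $\mathbf 1$, respectively. Then project onto $V_{(\beta,v)}$, or apply $\psi$ to the first factor. The hypotheses say that the resulting map is nonzero.

Under the stated sufficient condition for merging, $x_nx_1\otimes x_2\otimes\dots\otimes x_{n-1}$ is itself a string for $(\beta,v)$. ∎

If $B$ is noncommutative, fix a matrix block of size at least $2$. Choose matrix units $e_{ij}$ in it that diagonalise the density of $\psi$, so that $\psi(e_{12})=0$. If $B=\mathbb C^N$, then $\psi$ is uniform, and we write $e_1,\dots,e_N$ for the minimal projections.

### 6.3. Proof of Theorem A(2) for $SO(3)$ fusion rules

By [Mr], such a quantum group is $\mathrm{Aut}^+(B,\psi)$ with $\dim B\ge4$ and $\psi$ a $\delta$-form. The pair $(M_2,\mathrm{tr})$ gives $SO(3)$. For every other pair we show that the words $(\mathbf 1^n)$, $n\ge1$, are all linked. The argument is valid for any $\mathbb H$.

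*$B$ is noncommutative and $B\ne M_2$.* The projection $p=1-e_{11}-e_{22}$ is nonzero. Choose $s$ so that $x_1=e_{22}-sp$ satisfies $\psi(x_1)=0$. Put $x_2=\dots=x_n=e_{12}$. This is a string with $x_nx_1=e_{12}$. Merging gives $(\mathbf 1^n)\sim(\mathbf 1^{n-1})$ for all $n\ge2$.

*$B=M_2$ and $\psi=\mathrm{Tr}(D\,\cdot)$, with $D=\mathrm{diag}(d_1,d_2)$ and $d_1\ne d_2$.* Take the column vector $\xi=(1,1)^t$ and the row vector $\eta=(d_2,-d_1)$. Since $\eta D\xi=0$, the matrices $x_k=D^{k-1}\xi\eta D^{1-k}$ form a string. Moreover
$$x_nx_1=d_1d_2(d_1^{-n}-d_2^{-n})\,D^{n-1}\xi\eta.$$
All these matrices have nonzero $(1,2)$ entry. So the merged vector is not orthogonal to the string $e_{12}^{\otimes(n-1)}$. Again $(\mathbf 1^n)\sim(\mathbf 1^{n-1})$ for all $n\ge2$.

*$B=\mathbb C^N$ with $N\ge4$.* Put $y=e_1-e_2$, $z=e_3-e_4$ and $c=y^2-z^2$. For odd $n\ge3$, take the string
$$x_1\otimes\dots\otimes x_n=y\otimes z\otimes y\otimes\dots\otimes z\otimes y.$$
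Since $\psi(y^2)\ne0$, cancellation gives $(\mathbf 1^n)\sim(\mathbf 1^{n-2})$. Now put
$$\omega=\sum_{k=1}^{n-1}(-1)^k\,x_2\otimes\dots\otimes x_k\otimes c\otimes x_{k+1}\otimes\dots\otimes x_{n-1},$$
where $c$ occupies position $k$ in the $k$-th term.

Every factor in this sum is killed by $\psi$. When $m$ is applied in positions $k,k+1$, the terms $k$ and $k+1$ cancel and all others vanish. So $\omega\in Y_{(\mathbf 1^{n-1})}$.

Pair $\omega$ with the merged vector $y^2\otimes x_2\otimes\dots\otimes x_{n-1}$. The terms with $k\ge2$ contribute zero because $z\perp y^2$. The first term contributes a nonzero multiple of $\psi(cy^2)\neq0$. So $(\mathbf 1^n)\sim(\mathbf 1^{n-1})$ for odd $n\ge3$. Together, the two relations link all $(\mathbf 1^n)$ with $n\ge1$. ∎

### 6.4. Proof of Theorem A(5)

Fix a nontrivial $\gamma\in\mathrm{Irr}(\mathbb H)$. It suffices to prove two statements.

- **(I)** Every nonempty word $w$ with $V_w\neq0$ is linked to a one-letter word.
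- **(II)** If $\alpha,\alpha'$ are nontrivial and $\beta\subset\alpha\otimes\alpha'$, then $(\beta)\sim(\alpha,\alpha')\sim(\alpha',\alpha)$.

Indeed, by (II) and Lemma 3, the class of $(\beta)$ depends only on $\deg\beta$. By (II) again, degrees $gg'$ and $g'g$ give the same class. Then (I) and (R3) give (∗).

**Case 1: $B$ is noncommutative.** The vector $e_{12}^{\otimes n}$ is a string for every word of length $n$. So every word is linked to its rotations.

If $\alpha\ne\mathbf 1$, then $e_{22}\otimes e_{12}^{\otimes(n-1)}$ is a string for $(\alpha,v,\alpha')$ with $x_nx_1=e_{12}$. Hence $(\alpha,v,\alpha')\sim(\beta,v)$ for every $\beta\subset\alpha'\otimes\alpha$.

This proves (II), and it shortens every word of length at least $2$ that has a nontrivial letter. The same moves give
$$(\mathbf 1^n)\sim(\gamma,\mathbf 1^{n-1},\bar\gamma)\sim(\bar\gamma,\gamma,\mathbf 1^{n-1})\sim(\bar\gamma,\gamma)\sim(\mathbf 1).$$
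So (I) holds.

**Case 2: $B=\mathbb C^N$ with $N\ge3$.** A *standard string* assigns some $e_i$ to each nontrivial letter and some $e_i-e_j$, $i\neq j$, to each trivial letter, so that neighbours have disjoint supports. We call $i$ the *colour* of a letter carrying $e_i$.

If $N\ge4$, every word has a standard string. If $N=3$, so does every word without two adjacent trivial letters.

For $N=3$, the space $Y_{(\mathbf 1,\mathbf 1)}$ is spanned by
$$s=\sum_{i\in\mathbb Z_3}e_i\otimes(e_{i+1}-e_{i+2}).$$
Multiplying the last two factors is injective on $s\otimes B$, and multiplying the first two is injective on $B\otimes s$. So $Y_w=0$ for every longer word with two adjacent trivial letters. Thus every word with $V_w\ne0$ has a standard string, except $(\mathbf 1,\mathbf 1)$ when $N=3$.

Suppose $v$ has a standard string $x$ whose first and last entries both vanish at some point $i$. Then $e_i\otimes x\otimes e_i$ is a string for $(\gamma,v,\bar\gamma)$, and cancellation gives
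$$v\sim(\gamma,v,\bar\gamma).\tag{4}$$
Call a nonempty word *closed* if its first and last letters are nontrivial. Since $N\ge3$, relation (4) holds for all closed words with $V_v\neq0$, and for $v=(\mathbf 1)$.

*Step 1: every nonempty word with $V_w\neq0$ is linked to a closed word.*

For $N\ge5$, relation (4) always applies.

For $N=4$, it applies unless the two end entries have complementary two-point supports. In that situation, suppose the word has a nontrivial letter, of colour $i$. Apply to all later entries a permutation that fixes $i$ and moves the support of the last entry. Then (4) applies. If the word has no nontrivial letter, it is linked to $(\mathbf 1)$ by §6.3.

For $N=3$, the remaining words are $(\mathbf 1,\mathbf 1)$ and the words $(\mathbf 1,v,\mathbf 1)$, $(\mathbf 1,v)$, $(v,\mathbf 1)$ with $v$ closed.

- For $(\mathbf 1,v,\mathbf 1)$, every standard string has $\psi(x_nx_1)\ne0$. Cancellation links the word to $v$.
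- For $(\mathbf 1,v)$, with $v$ closed or $v=(\mathbf 1)$, take the string $e_i\otimes x\otimes e_i$ used in (4). If $v$ is closed with first colour $j$, let $k$ be the third point. Then $e_i\otimes x$ is not orthogonal to the string $(e_i-e_k)\otimes x$. If $v=(\mathbf 1)$, then $e_i\otimes x$ is not orthogonal to $s$. In both cases, merging gives $(\gamma,v,\bar\gamma)\sim(\mathbf 1,v)$.
- For $(v,\mathbf 1)$, either (4) applies or the end entries have complementary supports. In the second case, rotation gives $(v,\mathbf 1)\sim(\mathbf 1,v)$.

*Step 2: every closed word with $V_w\neq0$ is linked to a nonempty word without trivial letters.*

We use induction on the number of trivial letters. Applying (4) twice, we may assume that $w$ begins and ends with three nontrivial letters. If a word begins with three nontrivial letters, the first colour of a standard string can be changed arbitrarily, by adjusting the second.

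Write $w=(v,\mathbf 1^k,v')$, where $k\ge1$, $v$ is closed and $v'$ has no trivial letters. Choose the first colour different from the last. Rotation gives $w\sim(v',v,\mathbf 1^k)$.

This word again begins with three nontrivial letters. Choose its first colour inside the support of its last entry. Merging then deletes the last letter. After $k$ such steps we obtain
$$(v,\mathbf 1^k,v')\sim(v',v).\tag{5}$$
The right side is closed and has fewer trivial letters.

*Step 3: words without trivial letters.*

For such a word of length $n$, a standard string is a proper colouring of a path. For $n\ge2$ there is one with distinct end colours, so rotation applies. For $n\ge3$ there is also one with equal end colours. Hence, for nonempty $v$,
$$(\alpha,v,\alpha')\sim(\beta,v)\ \text{ for every nontrivial }\beta\subset\alpha'\otimes\alpha,\qquad(\alpha,v,\bar\alpha)\sim v.$$
So every such word is linked to one of length $1$ or $2$ without trivial letters. It remains to prove (II), which then also gives (I).

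For nontrivial $\alpha,\alpha'$, rotation and (4) give
$$(\alpha',\alpha)\sim(\alpha,\alpha')\sim(\gamma,\alpha,\alpha',\bar\gamma)\sim(\alpha',\bar\gamma,\gamma,\alpha).$$
If $\beta\subset\alpha\otimes\alpha'$ is nontrivial, the last word is linked to
$$(\beta,\bar\gamma,\gamma)\sim(\gamma,\beta,\bar\gamma)\sim(\beta).$$
If $\beta=\mathbf 1$, then $\alpha'=\bar\alpha$, and the last word is linked to $(\bar\gamma,\gamma)$. On the other hand, (4), (5) and cancellation give
$$(\mathbf 1)\sim(\gamma,\gamma,\gamma,\mathbf 1,\bar\gamma,\bar\gamma,\bar\gamma)\sim(\bar\gamma,\bar\gamma,\bar\gamma,\gamma,\gamma,\gamma)\sim(\bar\gamma,\gamma).$$
This proves (II). ∎

### 6.5. Sharpness

On a classical group every functional is tracial, so all classes are singletons. Thus (∗) fails for $SU(2)$, $SO(3)$ and $S_3^+=S_3$. The case of $O_2^+$ was treated in Section 5.

In $\mathrm{Pol}(H_2^+)$, the projection $u_{11}^2=u_{22}^2$ commutes with all four generators. So the one-dimensional representation $g=2u_{11}^2-1$, which is $V_{(\mathbf 1)}$, lies in the centre of the algebra. Then $h(g\,\cdot)$ is tracial and central, so $\{V_{(\mathbf 1)}\}$ is a class. The nonzero representation $V_{(\gamma,\bar\gamma)}$ has the same degree, so (∗) fails. This completes the proof of Theorem A. ∎
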